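# Entire solutions of the inhomogeneous Allen–Cahn equation along degenerate, crossing and parallel geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agudelo and Zúñiga constructed entire solutions of $\varepsilon^2\operatorname{div}(a\nabla u)=aF'(u)$ in $\mathbb R^2$ along one embedded, nondegenerate weighted geodesic with non-parallel ends. We show that every finite family of escaping geodesics is a limit interface, provided no single geodesic passes three times through one point. The geodesics may be degenerate, may cross, may have parallel ends, and may carry any multiplicities. We assume only integrable decay of $\nabla a$. For one embedded curve we obtain an $O(\varepsilon^2)$ expansion without nondegeneracy, and show that the ends must then be allowed to tilt.

## 1. Results

We study
$$\varepsilon^2\operatorname{div}(a\nabla u)=aF'(u)\quad\text{in }\mathbb R^2,\tag{1}$$
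where $a\in C^2$ and $0<\inf a\le\sup a<\infty$. The potential $F$ is smooth and positive except at $\pm1$, with $F(\pm1)=0$ and $F''(\pm1)=\sigma_\pm^2$, $\sigma_\pm>0$. We call $F$ *symmetric* if it is even and $F'\ne0$ on $(0,1)$, as for $(1-u^2)^2/4$. Let $w$ solve $w''=F'(w)$, $w(0)=0$, $w(\pm\infty)=\pm1$. Put $c_*=\int w'^2$, and define $\alpha_\pm>0$ by $|w(t)\mp1|\sim\alpha_\pm e^{-\sigma_\pm|t|}$ as $t\to\pm\infty$.

Let $b=\nabla\log a$. A *geodesic* is a unit-speed curve $\gamma:\mathbb R\to\mathbb R^2$ that is stationary for $\int a\,ds$. Equivalently, $\gamma''=(b\cdot\nu)\nu$, with $\nu$ a unit normal. It is *nondegenerate* if it has no nonzero bounded normal Jacobi field. It is *escaping* if the directions $e^\pm=\lim_{s\to\pm\infty}\pm\gamma'(s)$ exist and, on open cones around them,
$$|\nabla a(x)|\le\omega(|x|),\qquad \omega\text{ nonincreasing},\quad \int_0^\infty\omega<\infty.\tag{2}$$
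If (2) holds on the whole plane, every proper geodesic is escaping. Indeed $r\omega(r)\to0$, so $(|\gamma|^2)''\ge1$ for large $|s|$. Hence $|\gamma(s)|\ge c|s|$ there, and the curvature is integrable.

### Previous results

To my knowledge, the best result for nonconstant $a$ and a noncompact interface is that of Agudelo and Zúñiga [AZ]. They take $a\in C^5$ and one embedded nondegenerate geodesic with $e^+\ne e^-$. (This is how their non-parallelism condition is used in their proof and examples.) They assume decay of the curvature and of two of its derivatives, and $|\nabla a|=O(|s|^{-1-\alpha})$, $|D^2a|=O(|s|^{-2-\alpha})$ in Fermi coordinates $(s,t)$ on a conical neighbourhood. They obtain solutions that tend to $\pm1$ away from the curve and satisfy, near it,
$$u_\varepsilon=w\big((t-h_\varepsilon(s))/\varepsilon\big)+O(\varepsilon^2),\qquad\|h_\varepsilon\|_{C^1}\le C\varepsilon.\tag{3}$$

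On closed manifolds, Pacard and Ritoré [PR] treat nondegenerate minimal hypersurfaces, and Caju and Gaspar [CG] allow Jacobi fields induced by isometries. Chen and Gaspar [ChG] show that some degenerate hypersurfaces are not limit interfaces. On closed surfaces, Liu, Pacard and Wei [LPW] obtain multiplicity two under nondegeneracy assumptions, and announce a result on intersecting geodesics. For constant $a$, there are solutions along nearly parallel lines [DKPW], four-end solutions of every angle [KLP], and solutions along generic line arrangements [KLPW].

### New results

**Theorem 1.** *Let $\gamma_1,\dots,\gamma_N$ be escaping geodesics, with repetitions allowed, none of which passes three times through one point. Assume either that $F$ is symmetric, or that the $\gamma_k$ are embedded and pairwise disjoint.*

*Then for every small $\varepsilon>0$, equation (1) has a bounded solution $u_\varepsilon$ whose zero set, outside a compact set, consists of $2N$ disjoint unbounded arcs. As $\varepsilon\to0$, the zero sets converge to $\bigcup_k\gamma_k$ locally in the Hausdorff sense, and*
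$$a\Big(\frac\varepsilon2|\nabla u_\varepsilon|^2+\frac{F(u_\varepsilon)}\varepsilon\Big)dx\ \rightharpoonup\ c_*\sum_k a\,\mathcal H^1|_{\gamma_k}.\tag{4}$$

**Theorem 2.** *Let $\gamma$ be an embedded escaping geodesic with $e^+\ne e^-$. Suppose $|D^2a(x)|\le\omega_2(|x|)$ on the cones, with $\omega_2$ nonincreasing and $\int_0^\infty (1+r)\omega_2\,dr<\infty$. Here $F$ need not be symmetric.*

*(a) For small $\varepsilon$ there are a solution $u_\varepsilon$ and an embedded unit-speed curve $\gamma_\varepsilon$, with signed distance $d_\varepsilon$, such that*
$$\sup_{\mathbb R^2}|u_\varepsilon-w(d_\varepsilon/\varepsilon)|\le C\varepsilon^2,\qquad|\gamma_\varepsilon(0)-\gamma(0)|+\sup_{\mathbb R}|\gamma_\varepsilon'-\gamma'|\le C\varepsilon.$$
*Moreover $u_\varepsilon-w(d_\varepsilon/\varepsilon)\to0$ at infinity.*

*(b) If $\gamma$ is nondegenerate, one can also arrange $\sup_{\mathbb R}|\gamma_\varepsilon-\gamma|\le C\varepsilon$. Then (3) holds.*

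*(c) Without nondegeneracy, (b) can fail for every $\varepsilon$, even when all the other hypotheses of [AZ] hold.*

Part (b) is the theorem of [AZ] under weaker hypotheses. Their curvature $k=\partial_ta/a$ satisfies $k'=O(|s|^{-2-\alpha})$, so their bounds in Fermi coordinates imply the same Euclidean bounds.

We treat the equation for the interface as an initial value problem, so no Jacobi operator has to be inverted. The interface is itself an unknown in a Schauder fixed point argument. Three ideas come from the case of constant $a$: letting the ends move [DKP], the Toda interaction of parallel ends [DKPW], and resolving crossings by four-end solutions [KLPW].

## 2. Three linear problems

Write $D_r(x)$ for a disc, and set
$$[g]_x=\|g\|_{L^2(D_1(x))},\qquad[g]_{k,x}=\|g\|_{H^k(D_1(x))},\qquad\mathcal Mg(x)=\sup_ye^{-c|x-y|}[g]_y,$$
with $c>0$ small. Fix a smooth cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Fix also a smooth even probability density $\rho$ supported in $(-1,1)$.

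On the $(s,t)$-plane let $\mathcal L_0=\partial_s^2+\partial_t^2-F''(w(t))$ and $\Pi g(s)=c_*^{-1}\int g(s,t)w'(t)\,dt$.

**Lemma 3.** *There are linear operators $G^\perp,G_0$, defined when $\sup_x[g]_x<\infty$, with*
$$\mathcal L_0G^\perp g=g-(\Pi g)w',\qquad\mathcal L_0G_0g=g-(\rho*\Pi g)w',$$
$$[G^\perp g]_{2,x}+[G_0g]_{2,x}\le C\mathcal Mg(x).$$

*Proof.* The operator $-\partial_t^2+F''(w)$ has essential spectrum $[\min\sigma_\pm^2,\infty)$. Its lowest eigenvalue is $0$ and is simple, since $w'>0$. Let $\mathcal Pg=(\Pi g)w'$. Then $\mathcal P-\mathcal L_0$ is coercive on $H^1(\mathbb R^2)$ and commutes with $\mathcal P$. On $L^2$ put $G^\perp=(\mathcal L_0-\mathcal P)^{-1}(1-\mathcal P)$.

Since $w'$ decays exponentially, conjugation by $e^{-2c|\cdot-x|}$ changes $\mathcal P$ and the quadratic form by $O(c)$. Coercivity survives, and interior estimates give the stated bound. That bound extends $G^\perp$ to all admissible $g$.

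The function $k=|s|/2-\rho*(|s|/2)$ has compact support and $k''=\delta_0-\rho$. Put $G_0g=G^\perp g+(k*\Pi g)w'$. ∎

**Lemma 4.** *Let $a_\varepsilon(x)=a(\varepsilon x)$, and let $V$ lie between two positive constants. If $\sup_x[g]_x<\infty$, then $a_\varepsilon^{-1}\operatorname{div}(a_\varepsilon\nabla\phi)-V\phi=g$ has exactly one bounded solution in $H^2_{\rm loc}$. It satisfies $|\phi|\le C\mathcal Mg$, uniformly in $\varepsilon$.*

*Proof.* Test with $a_\varepsilon e^{-4c|\cdot-x|}\phi$, using cutoffs at infinity. This gives $\|e^{-2c|\cdot-x|}\phi\|_{L^2}\le C\mathcal Mg(x)$, and hence uniqueness. Local boundedness [GT, Theorem 8.17] gives the pointwise estimate. Existence follows from Lax–Milgram for truncations of $g$ and passage to the limit. ∎

### Four-end solutions

Let $F$ be symmetric. We use the following published facts about $\Delta U=F'(U)$.

* There is a continuous one-parameter family $U_\tau$ of four-end solutions, even in both variables, with $|U_\tau|\le1$. In the first quadrant the zero set is asymptotic to $d(\tau)v^\perp+\mathbb Rv$, where $v=(\cos\vartheta(\tau),\sin\vartheta(\tau))$. The functions $d,\vartheta$ are continuous, and $\vartheta$ takes every value in $(0,\pi/2)$ [KLP, §2].
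* The operator $\mathcal L_\tau=\Delta-F''(U_\tau)$ has no nonzero exponentially decaying element in its kernel [KLP, Nondegeneracy Theorem].
* Along its ends, $U_\tau$ converges exponentially to the one-dimensional profiles, locally uniformly in $\tau$ [DKP, Theorem 2.1].

Restrict $\tau$ to a compact interval. Let $Q_1,\dots,Q_4$ be the quadrants, and $v_j\in Q_j$ the directions of the ends. Let $s_j=x\cdot v_j$, and let $t_j$ be the signed distance to the $j$-th asymptotic line. With the appropriate sign of $t_j$, the last fact and elliptic estimates give $U_\tau-w(t_j)=O(e^{-c|x|})$ in $C^2$ on a sector $Q_j'$ slightly wider than $Q_j$.

**Lemma 5.** *For large $L$ there are linear maps $g\mapsto(\phi,k_1,\dots,k_4)$ on $L^2(D_{7L}(0))$, jointly weakly sequentially continuous in $(\tau,g)$, with $\operatorname{supp}\phi\subset D_{10L}(0)$, $\operatorname{supp}k_j\subset[8L,9L]$, and*
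$$[\phi]_{2,x}+\|k_j\|_{C^1}\le CL^2\|g\|_{L^2},$$
$$\Big[\mathcal L_\tau\phi-g+\sum_j1_{Q_j}k_j(s_j)w'(t_j)\Big]_x\le Ce^{-cL}\|g\|_{L^2}.$$

*Proof.* Choose smooth $\chi_j$ with bounded derivatives, supported in $Q_j'\cup D_2(0)$ and equal to $1$ on a sector strictly wider than $Q_j$. For $f\in L^2$, work in the coordinates $(s_j,t_j)$ and put
$$\phi_j=G^\perp(1_{Q_j}f)+w'(t_j)\int_{-\infty}^{s_j}(s_j-s)\,\Pi(1_{Q_j}f)(s)\,ds.$$
The integrand vanishes for $s<0$. With $\mathsf G_\tau f=\sum\chi_j\phi_j$ we have $\mathcal L_\tau\mathsf G_\tau=1+\mathsf K_\tau$, where
$$\mathsf K_\tau f=\sum_j\Big(\big(F''(w(t_j))-F''(U_\tau)\big)\chi_j\phi_j+2\nabla\chi_j\cdot\nabla\phi_j+\phi_j\Delta\chi_j\Big).$$

If $[f]_y\le e^{\beta|y|}$ with $\beta>0$ small, Lemma 3 gives
$$[\phi_j]_{2,x}\le C(1+|x|)^2e^{\beta|x|}\big(e^{-c\operatorname{dist}(x,Q_j)}+e^{-c|t_j|}\big).$$
On $\operatorname{supp}\nabla\chi_j$, both $\operatorname{dist}(x,Q_j)$ and $|t_j|$ are at least $c|x|-C$. So for small $\beta$,
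$$[\mathsf K_\tau f]_{1,x}\le Ce^{-c|x|}\sup_ye^{-\beta|y|}[f]_y.\tag{5}$$
Thus the $\mathsf K_\tau$ map the unit ball of $L^2$ into one compact set. If $\tau_n\to\tau$ and $f_n\rightharpoonup f$, then $\mathsf K_{\tau_n}f_n\to\mathsf K_\tau f$ weakly, hence strongly. It follows that $\mathsf K_\tau$ is norm continuous in $\tau$.

Suppose $\psi\in L^2$ is orthogonal to the range of $1+\mathsf K_\tau$ and to $\mathcal L_\tau C_c^\infty$. Then $\psi=-\mathsf K_\tau^*\psi$ decays exponentially by (5), and $\mathcal L_\tau\psi=0$. Hence $\psi=0$. By Fredholm theory and compactness in $\tau$, there is one finite-dimensional space $Y\subset C_c^\infty$ such that
$$(f,y)\mapsto(1+\mathsf K_\tau)f+\mathcal L_\tau y$$
maps $L^2\times Y$ onto $L^2$ for every $\tau$. Its minimal-norm right inverse is norm continuous in $\tau$.

Apply this inverse to $g$ with $\|g\|_{L^2}=1$. Then $\phi^0=\mathsf G_\tau f+y$ solves $\mathcal L_\tau\phi^0=g$, and $[f-g]_x\le Ce^{-c|x|}$. The formula for $\phi_j$ gives $[\phi^0]_{2,x}\le CL^2$ on $D_{11L}(0)$. On $Q_j\cap\{7.5L\le|x|\le11L\}$ it gives, in local $H^2$ norms,
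$$\phi^0=(c_j+c_j's_j)w'(t_j)+O(e^{-cL}),\qquad|c_j|+L|c_j'|\le CL^2.$$

Multiply $\phi^0$ by a cutoff with bounded derivatives, continuous in $\tau$, that is supported in $D_{10L}(0)$ and equals $1$ on $D_{7.5L}(0)$. On $Q_j\cap\{|t_j|\le cL\}$ take it to be a function $\chi_0(s_j)$ that drops from $1$ to $0$ on $[8L,9L]$. The conclusion holds with $k_j=-(\chi_0(s)(c_j+c_j's))''$. ∎

## 3. Trial networks

In §§3–6 the geodesics are in *general position*: their images are distinct, and no point is visited more than twice in total. By ODE uniqueness all crossings are transversal, hence locally finite. If there are crossings, $F$ is assumed symmetric. Put $\Gamma=\bigcup\gamma_k$ and
$$r(x)=\max\big\{|x|/2,\ \max_{k,\pm}x\cdot e_k^\pm\big\}.$$

**Proposition 6.** *Let $R$ be large, with no crossing on $\{r=R\}$. For $\varepsilon<\varepsilon_0(R)$, equation (1) has a bounded solution whose zero set, outside a compact set, consists of $2N$ disjoint unbounded arcs. In $\{r<R\}$, (4) holds, and each of $\Gamma$ and the zero set lies within $C_R\varepsilon|\log\varepsilon|^{10}$ of the other.*

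**Conventions.** Three constants $\eta\le1\le M,\Lambda$ will be fixed before $R$ and $\varepsilon$. Constants $C,c$ depend only on $a,F,\Gamma$. Constants $C_R,c_R$ may also depend on $R,\eta,M,\Lambda$. A quantity is $o(1)$ if it is as small as we please when $R$ is large and then $\varepsilon$ is small, uniformly in the point and in all trial parameters.

### Rescaling and weights

Around each distinct direction $e$ fix a narrow convex cone on which (2) holds and $r(x)=x\cdot e$. Let $\mathcal C$ be the union of these cones and a disc large enough that $\mathcal C$ contains the $1$-neighbourhood of $\Gamma$.

We may assume that $|b|\le\omega(|x|)$ on $\mathcal C$, and that $\omega$ is bounded and positive with $\log\omega$ 1-Lipschitz. For the last property, replace $\omega$ by $\sup_{s\le r}\omega(s)e^{s-r}$, which is at most $\omega(r/2)+\omega(0)e^{-r/2}$.

After dilation by $1/\varepsilon$, the equation becomes
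$$S(u):=\Delta u+B\cdot\nabla u-F'(u)=0,\qquad B(x)=\varepsilon b(\varepsilon x).$$
Let $\bar B$ be a mollification of $B$ at scale $1$. Set $r_0=R/\varepsilon$, $L=|\log\varepsilon|^2$, $\bar m(r)=\varepsilon\omega(\varepsilon r)$, and
$$m=\bar m^2+\min\{\bar m,\ C_R\varepsilon^2e^{(r-2r_0)_+/L}\},$$
where $C_R\ge1$ bounds $|Db|$ on $\{r\le4R\}$. We regard functions of $r$ as functions on the plane. We use only the following properties of $m$:
$$\begin{gathered}\bar m^2\le m\le C\bar m,\qquad m\le C_R\varepsilon^2\ \text{ for }r\le2r_0,\qquad\operatorname{Lip}(\log m)=o(1),\\ |B|+|\bar B|\le C\bar m,\qquad|B-\bar B|+|\nabla\bar B|\le Cm.\end{gathered}\tag{6}$$
The second line holds at points whose $2$-neighbourhood lies in $\mathcal C/\varepsilon$.

### Parameters

Let $x_n$ run over the crossings of $\Gamma$ in $\{r<R\}$. Order the two passages through $x_n$ so that the first tangent $v_n$ is obtained from the second, $v_n'$, by a counterclockwise rotation through $2\vartheta_n\in(0,\pi)$. For each $n$ choose a compact arc of four-end solutions, parametrized by $[-1,1]$, with $\vartheta(-1)<\vartheta_n<\vartheta(1)$.

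The trial parameters are a function $h:\mathbb R^2\to[-1,1]$ with $\operatorname{Lip}h\le\Lambda$, and a point of the box $\mathcal Q$ given by
$$z_n,z_n'\in[-L^6,L^6],\qquad P_n\in x_n/\varepsilon+[-L^7,L^7]^2,\qquad\tau_n\in[-1,1].$$
Put
$$\zeta=\prod_n\big(1-\chi(|x-P_n|/3L)\big),\qquad\mu_\times=\varepsilon\sum_n\big(e^{-|x-P_n|/L}-\varepsilon^2\big)_+,$$
$$\mu=m+A+\mu_\times,\qquad\lambda=Mm+\eta A+L^4\mu_\times.$$
The function $A(r)\ge0$, defined below, measures the interaction of parallel ends. It vanishes for $r\le r_0$.

### The curves

Colour the components of $\{r<R\}\setminus\Gamma$ by $\pm1$, with opposite colours across each arc. This is possible by counting intersections modulo $2$. Assume that no $\gamma_k(0)$ is a crossing.

Start a unit-speed curve $\tilde\gamma_k$ at $\gamma_k(0)/\varepsilon$ with tangent $\gamma_k'(0)$, and solve in both directions
$$\tilde\gamma_k''=\kappa\nu,\qquad\kappa=\zeta\,\bar B\cdot\nu+q,\qquad q=T+\zeta\lambda h.\tag{7}$$
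The term $T$, defined below, also vanishes for $r\le r_0$.

The curves have jumps. If the passages through $x_n$ occur at times $s_n,s_n'$, the jumps occur at times $s_n/\varepsilon+z_n$ and $s_n'/\varepsilon+z_n'$. At the first the curve moves $2d(\tau_n)$ to its left, and at the second $2d(\tau_n)$ to its right. The tangent does not jump. The pieces into which the jumps cut the curves are called *edges*. On each edge, $\nu$ is the normal on the side that has colour $+1$ for the corresponding arc of $\Gamma$.

For $r\ge r_0$ we solve for all $2N$ ends simultaneously. An end with direction $e$ is a graph $y=f_i(r)$ in the coordinates $(r,y)=(x\cdot e,x\cdot e^\perp)$, with $f_i'=\tan\theta_i$. Number the ends so that those with the same $e$ are consecutive, in increasing order of $f_i(r_0)$.

If ends $i$ and $i+1$ have the same direction, they bound a *gap* of width $W_i=f_{i+1}-f_i$ and of some colour $\pm$. Put $\sigma_i=\sigma_\pm$ and $\beta_i=2\sigma_\pm^2\alpha_\pm^2/c_*$. For $\{j,k\}=\{i,i+1\}$ put
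$$A_{jk}=\xi(r)\exp(-\sigma_iW_i\cos\theta_k),$$
where $\xi$ rises smoothly from $0$ to $1$ on $[r_0,r_0+1]$. Let $A_i=A_{i,i+1}+A_{i+1,i}$ and $A=\sum A_i$. Terms that correspond to no gap are zero. On end $i$, define $T$ by
$$T\nu=(\beta_{i-1}A_{i,i-1}-\beta_iA_{i,i+1})\,(-\sin\theta_i,\cos\theta_i).$$
Thus each end bends away from its neighbours.

**Lemma 7.** *There is $\eta>0$, independent of $M$ and $\Lambda$, for which the curves exist globally and depend continuously on the parameters. For $r\le r_0+L$,*
$$|\varepsilon\tilde\gamma_k(s)-\gamma_k(\varepsilon s)|+|\tilde\gamma_k'(s)-\gamma_k'(\varepsilon s)|\le C_R\varepsilon L^5.\tag{8}$$
*For $r\ge r_0$, we have $|\theta_i|+|f_i|/r+A=o(1)$ and $|A_{jk}'|=o(1)(m+A)$.*

*Proof.* As long as the left side of (8) is small, the curves cross each disc $D_{L^2}(P_n)$ at most twice, almost along straight lines. On $r_0\le r\le r_0+L$, the $A_{jk}$ and their derivatives are $O(e^{-c_R/\varepsilon})$. So by (6), $\int|\kappa-B\cdot\nu|\,ds\le C_R\varepsilon L^5$ on the part considered in (8). The jumps have size at most $C_R\varepsilon$ in the original scale. Gronwall's inequality in that scale proves (8).

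Now let $p_i=\sin\theta_i$. Then $p_i'=dp_i/dr$ is the curvature with respect to the upward normal. Fix a small $\delta>0$. Work on the maximal interval starting at $r_0+1$ on which $|\theta_i|$, $|f_i|/r$ and $\sqrt A$ are below $\delta$. There the ends stay in their cones, the widths are large, and $|p'|\le C(M\bar m+A)$.

Put $J=\sum_iW_i'^2e^{-cW_i}$, summed over the gaps. Since $|\cos\theta_i-\cos\theta_{i+1}|\le C\delta|W_i'|$,
$$|A_{i,i+1}-A_{i+1,i}|\le C\delta W_i|W_i'|A_i\le C\delta(A+J).$$
Hence
$$p_i'=\tfrac12(\beta_{i-1}A_{i-1}-\beta_iA_i)+O(\mathfrak e),\qquad\mathfrak e:=M\bar m+(\eta+\delta)A+\delta J.$$
Since $W_iA_i\le C\sqrt{A_i}$, we also have, for $\{j,k\}=\{i,i+1\}$,
$$A_{jk}'=-\sigma_i(p_{i+1}-p_i)A_{jk}+O\big(\delta^2|p|A+\sqrt A\,|p|\,|p'|\big).\tag{9}$$

Let $H=\frac12|p|^2+\sum_i\beta_iA_i/(2\sigma_i)$. The leading terms in $H'$ cancel, and we get
$$|H'|\le C\sqrt H\,\mathfrak e,\qquad\Big(\sum_i i\,p_i\Big)'\ge cA-C\mathfrak e.$$
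On any compact initial subinterval put $X=\sup\sqrt H+\int A$. Also put $X_0=\sqrt{H(r_0+1)}+M\int_R^\infty\omega$, which is $o(1)$. The last two inequalities give $X\le C(X_0+\int\mathfrak e)$. The identity
$$cW_i'^2e^{-cW_i}=W_i''e^{-cW_i}-(W_i'e^{-cW_i})'$$
gives $\int J\le C(X_0+X)$. Therefore
$$X\le CX_0+C(\eta+\delta)X.$$

Fix $\eta=\delta$ small. Then $X=o(1)$, and integration gives $|f_i|/r=o(1)$. So the maximal interval is unbounded. The bound on $A_{jk}'$ follows from (9) and $\bar m^2\le m$. Continuous dependence is standard, because the equations are locally Lipschitz. ∎

It follows that $\sup\mu=o(1)$, and that $\log\mu$, $\log\lambda$ and $\log(m+\mu_\times)$ have Lipschitz constants $o(1)$. Along the edges,
$$|T'|=o(\mu),\qquad|q|+|q'|\le\mu^{1-o(1)},\qquad|\kappa|+|\kappa'|\le\mu^{1/2-o(1)}.\tag{10}$$

### Matching at the crossings

Let $P_n^1,P_n^2$ be the midpoints of the two jumps. Let $2\tilde\vartheta_n$ be the angle between the tangents there. By (8),
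$$P_n^1=x_n/\varepsilon+z_nv_n+O(C_RL^5),\qquad P_n^2=x_n/\varepsilon+z_n'v_n'+O(C_RL^5),$$
and $\tilde\vartheta_n\to\vartheta_n$ as $\varepsilon\to0$. Define a continuous map $\Phi$ with five components for each $n$:

* the coordinates of $P_n^1-P_n^2$ in the basis $(v_n,-v_n')$;
* the vector $P_n-P_n^1$;
* the number $\vartheta(\tau_n)-\tilde\vartheta_n$.

Pair these with $(z_n,z_n')$, $P_n$ and $\tau_n$, respectively. For every $h$, each component is positive on the corresponding upper face of $\mathcal Q$ and negative on the lower face.

In §§4–5 we assume $\Phi=0$. The four edges in $D_{3L}(P_n)$ then lie exactly on the asymptotic lines of a rigid copy $U_n$ of $\pm U_{\tau_n}$ centred at $P_n$. Outside the discs $D_{L/2}(P_n)$, the network inherits a colouring $\mathbb H=\pm1$. Choose the sign of $U_n$ to match it.

## 4. The approximate solution

Let $\ell$ be a mollification of $\log(1/\mu)$ at scale $1$. Then
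$$|\ell-\log(1/\mu)|+|\nabla\ell|+|D^2\ell|=o(1),\qquad\ell\le C(|\log\varepsilon|+\varepsilon r).$$
Also $\mu(y)=\mu(x)^{1+o(1)}$ when $|x-y|\le C\ell(x)$. Put $C_0=3/\min\sigma_\pm$ and $c_0=1/(20\max\sigma_\pm)$.

Outside the discs $D_{L/2}(P_n)$, Lemma 7 and (10) give the following facts.

1. Each edge $i$ has Fermi coordinates $(s,t_i)$ on its *tube* $|t_i|\le3C_0\ell$, with $t_i>0$ on the side of $\nu$. The estimates (6) hold on the tubes.
2. Two tubes meet only if they belong to ends with the same direction, and only where $r>r_0+2$. Over a length $C\ell$, an end deviates from its tangent line by at most $C\ell^2\mu^{1/3}=o(1)$. So in the tube of end $j$,
$$|t_j|=|y-f_j(r)|\cos\theta_j(r)+o(1).\tag{11}$$
3. The *thin tubes* $|t_i|\le4c_0\ell$ are disjoint, and each is at distance at least $c\ell$ from the other edges. This is because $W_i\ge\sigma_i^{-1}\log(1/\mu)$.

Define
$$v_i=\chi(t_i/C_0\ell)\,\big(w(t_i)-\operatorname{sgn}t_i\big),\qquad\zeta_0=\prod_n\big(1-\chi(|x-P_n|/L)\big),$$
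$$U=\zeta_0\Big(\mathbb H+\sum_iv_i\Big)+\sum_n\chi(|x-P_n|/L)\,U_n.$$
The jumps of $\mathbb H$ and $v_i$ cancel, so $U\in C^2$. Write $q_i(s)$ and $T_i(s)$ for $q$ and $T$ on edge $i$, and set
$$\tilde\chi_i=\zeta_0\,\chi(t_i/2c_0\ell),\qquad Z_i=\tilde\chi_iw'(t_i),\qquad E=S(U)+\sum_iq_iZ_i.$$
Let $1_i$ be the indicator of $\{|t_i|<c_0\ell\}\setminus\bigcup_nD_{7L}(P_n)$. We regard a product $1_ig$ as a function of $(s,t_i)$, extended by zero.

**Lemma 8.** *We have $E=I+O(m+\mu_\times)+o(\mu)$, where $|I|\le C\mu$ and $\rho*\Pi(1_iI)=T_i+o(\mu)$ on each edge.*

*Proof.* In $D_{2L}(P_n)$ we have $q_iZ_i=0$ and $U=U_n+O(\varepsilon^2)$ in $C^2$. Since $|U_n|\le1$, we have $|\nabla U_n|\le C$. So $|E|\le C\varepsilon\le C\mu_\times$ there. Set $I=0$ in these discs.

Elsewhere set
$$I=\sum_iF'(\operatorname{sgn}t_i+v_i)-F'(U),$$
summing over the tubes that contain the point. In one tube, $\Delta t=-\kappa/(1-\kappa t)$, so
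$$S(w(t))=-qw'+\Big(B(x)\cdot\nu-(\zeta\bar B)(\tilde\gamma(s))\cdot\nu-\frac{\kappa^2t}{1-\kappa t}\Big)w'.$$
By (6) and (10), $\kappa^2\le Cm+\mu^{2-o(1)}$. The weights change by a factor at most $e^{o(1)|t|}$ between $x$ and $\tilde\gamma(s)$, and $w'$ decays exponentially. So the second term is $O(m+\mu_\times)+o(\mu)$. The cutoff in $v_i$ costs $O(\mu^3)$. Replacing $q_iw'$ by $q_iZ_i$ costs $\mu^{1+c-o(1)}$. This proves the expansion of $E$.

*The bound on $I$.* The term $I$ vanishes unless two tubes overlap. Suppose $x$ lies between ends $i$ and $i+1$; if one of these is absent, omit its terms. Since $F'(\pm1)=0$,
$$|I|\le C|v_iv_{i+1}|+C\sum_{j\ne i,i+1}|v_j|.$$
By (11), $|v_iv_{i+1}|\le CA_i$. For $j>i+1$, (11) gives $|v_j|\le CA_{j-1,j}e^{-c|y-f_{j-1}|}$. The case $j<i$ is symmetric. Thus $|I|\le C\mu$.

*The projection of $I$.* By this bound, the region $|t_i|>t_0$ contributes at most $Ce^{-ct_0}\mu$ to $\Pi(1_iI)$. Fix $t_0$ and let $|t_i|\le t_0$. Ends that are not adjacent to end $i$ have $v_j=o(\mu)$, by the estimate just proved. If $j_\pm$ is the neighbour on the side $\pm t_i>0$, then (11) gives
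$$v_{j_\pm}=\mp\alpha_\pm A_{ij_\pm}e^{\pm\sigma_\pm t_i}+o(\mu).$$
This also holds where the cutoff in $v_{j_\pm}$ is not $1$, because both $v_{j_\pm}$ and $A_{ij_\pm}$ are then $O(\mu^2)$. Taylor expansion gives
$$I=\sum_\pm\pm\alpha_\pm A_{ij_\pm}\big(F''(w(t_i))-\sigma_\pm^2\big)e^{\pm\sigma_\pm t_i}+o(\mu).$$
By Lemma 7, $A_{ij_\pm}$ varies by $o(\mu)$ over bounded distances. Finally,
$$\int_{\mathbb R}(F''(w)-\sigma_\pm^2)\,w'e^{\pm\sigma_\pm t}\,dt=\Big[(w''\mp\sigma_\pm w')e^{\pm\sigma_\pm t}\Big]_{-\infty}^{\infty}=-2\sigma_\pm^2\alpha_\pm.$$
Since $t_0$ is arbitrary, $\rho*\Pi(1_iI)=\sum_\pm\mp(2\sigma_\pm^2\alpha_\pm^2/c_*)A_{ij_\pm}+o(\mu)=T_i+o(\mu)$. ∎

## 5. An approximate inverse

Let $\mathcal L=\Delta+B\cdot\nabla-F''(U)$.

**Lemma 9.** *There are linear operators $G,K_i,\mathcal R$ with*
$$\mathcal LGg=g-\sum_i(K_ig)Z_i+\mathcal Rg.$$
*Here $K_ig$ is a function on edge $i$ that vanishes in the discs $D_{6L}(P_n)$. If $[g]_x\le\mu(x)$ for all $x$, then*
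$$|Gg|,\ |K_ig|,\ |(K_ig)'|\le C\mu+C_RL^3\mu_\times,\qquad[\mathcal Rg]_x=o(\mu(x)),$$
$$|K_ig-\rho*\Pi(1_ig)|\le C_RL^3\mu_\times.$$

*Proof.* Split $g=\sum_i1_ig+\sum_n1_{D_{7L}(P_n)}g+g_\infty$, and add the following contributions.

*Edges.* Let $\phi_i=G_0(1_ig)$. The contribution to $Gg$ is $\tilde\chi_i\phi_i$, and the contribution to $K_ig$ is $\rho*\Pi(1_ig)$. Lemma 3 and the slow variation of $\mu$ give $[\phi_i]_{2,x}\le C\mu$ on the thin tube. There
$$\Delta=\partial_t^2-\frac{\kappa}{1-\kappa t}\partial_t+\frac1{(1-\kappa t)^2}\partial_s^2+\frac{t\kappa'}{(1-\kappa t)^3}\partial_s,$$
and $U=w(t_i)+o(1)$. So the coefficients of $\mathcal L-\mathcal L_0$ are $o(1)$. The first and second derivatives of $\tilde\chi_i$ are also $o(1)$. Hence the remainder is $o(\mu)$.

*Crossings.* Apply Lemma 5, in the frame of $U_n$, to $1_{D_{7L}(P_n)}g$. This function has $L^2$ norm at most $CL\varepsilon$, since $\mu$, $\mu_\times$ and $\varepsilon$ are comparable on $D_{11L}(P_n)$. Add $\phi$ to $Gg$, and add each $k_j$ to $K_ig$ on the corresponding edge. These terms have size at most $C_RL^3\varepsilon$.

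In this disc $|\kappa|\le C_R\varepsilon L^4$. So the Fermi coordinates, with arclength measured outward from the jump, differ from $(s_j,t_j)$ by at most $C_R\varepsilon L^6$. Likewise $|U-U_n|\le C_R\varepsilon L^6$. Truncating $w'$ to $Z_i$ costs $C_RL^3\varepsilon^{1+c}$. The total remainder is $o(\varepsilon)$ and is supported in the disc.

*The rest.* Let $V=\max\{F''(U),\frac12\min\sigma_\pm^2\}$. Add to $Gg$ the solution $\phi_\infty$ given by Lemma 4 with source $g_\infty$. Then $|\phi_\infty|\le C\mu$, and the remainder is $(V-F''(U))\phi_\infty$. It vanishes at distance at least $c_0\ell/2$ from the edges, because $U=\pm1+o(1)$ there. Every other point is at distance at least $c_0\ell/4$ from $\operatorname{supp}g_\infty$. At such points $\mathcal Mg_\infty=o(\mu)$. ∎

## 6. Proof of Proposition 6

Let $\mathcal K$ be the set of pairs $(h,\hat g)$ with
$$|h|\le1,\qquad\operatorname{Lip}h\le\Lambda,\qquad\sup_x[\hat g]_x\le M_0.$$
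Use locally uniform convergence for $h$, and the weak topology of $L^2(e^{-|x|}dx)$ for $\hat g$. Then $\mathcal K$ is convex, compact and metrizable. Let $\mathcal Z\subset\mathcal K\times\mathcal Q$ be the closed set where $\Phi=0$. We define a map $\mathcal T:\mathcal Z\to\mathcal K$.

**The new source.** Put $g=\mu\hat g$, $\phi=Gg$, and
$$g^*=-E-\mathcal Rg+F'(U+\phi)-F'(U)-F''(U)\phi.$$
By Lemma 9, this is equivalent to
$$S(U+\phi)=g-g^*-\sum_i(q_i+K_ig)Z_i.\tag{12}$$
Since $|\phi|\le\mu^{1-o(1)}$, Lemmas 8 and 9 give, in local $L^2$ norms,
$$g^*=-I+O(m+\mu_\times)+o(\mu).$$
So $[g^*/\mu]_x\le C+o(1)$, with $C$ independent of $M_0$. Fix $M_0=C+1$.

**The new curvature.** On edge $i$ put $e^*=-K_ig^*-T_i$. The same lemmas and (10) give
$$|e^*|\le C_1m+o(A+L^4\mu_\times),\qquad|(e^*)'|\le C_1(m+A)+o(L^4\mu_\times).$$
The constant $C_1\ge1$ does not depend on $M$ or $\Lambda$. Fix $M=C_1$ and $\Lambda=2C_1/\eta+2$. Then $|e^*/\lambda|\le1$ and $|(e^*/\lambda)'|\le\Lambda/2$.

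The function $e^*$ vanishes in the discs $D_{6L}(P_n)$. Outside the discs $D_{5L}(P_n)$, two network points at distance at most $1$ lie on the same almost straight arc. Hence $e^*/\lambda$ is $\Lambda$-Lipschitz on the network for the Euclidean distance. Extend it by
$$h^*(x)=\min\Big\{1,\ \inf_{y\in\text{network}}\big(e^*(y)/\lambda(y)+\Lambda|x-y|\big)\Big\}.$$
Set $\mathcal T=(h^*,g^*/\mu)\in\mathcal K$.

**Continuity.** Take a convergent sequence in $\mathcal Z$. The edges, $\mu$, $\lambda$, $\ell$ and $U$ converge locally uniformly. The Fermi maps converge in $C^1_{\rm loc}$, and the indicators converge almost everywhere. So the pieces of $g$ in Lemma 9 converge weakly in $L^2_{\rm loc}$.

It follows that $Gg$ converges weakly in $H^2_{\rm loc}$, hence locally uniformly. For the three kinds of pieces we use, respectively, the exponential bound in Lemma 3, the continuity in Lemma 5, and the uniqueness in Lemma 4. The functions $K_ig$ also converge locally uniformly.

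By (12), $g^*$ converges in distributions. It is locally bounded in $L^2$, so it converges weakly. Therefore $K_ig^*$ and $h^*$ converge locally uniformly, and $\mathcal T$ is continuous.

**The fixed point.** By Dugundji's theorem [Du], a continuous map from a closed subset of a metric space into a convex subset of a locally convex space extends continuously, with values in that convex set. Extend $\mathcal T$ to $\mathcal K\times\mathcal Q$ in this way. Let $\pi_{\mathcal Q}$ be the nearest-point projection onto the box. By the Schauder–Tychonoff theorem, the map
$$(k,z)\mapsto\big(\mathcal T(k,z),\ \pi_{\mathcal Q}(z-\Phi(k,z))\big)$$
has a fixed point. The signs of $\Phi$ on the faces exclude $z\in\partial\mathcal Q$. So $\Phi=0$, and the fixed point lies in $\mathcal Z$.

There $g=g^*$, and $\lambda h=e^*$ on the network. Since $e^*=0$ wherever $\zeta\ne1$, we get $q_i=T_i+e^*=-K_ig$. By (12), $u=U+\phi$ solves $S(u)=0$. It is bounded, and it is $C^2$ by elliptic regularity. Put $u_\varepsilon(x)=u(x/\varepsilon)$.

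**The zero set.** We have $\phi=o(1)$ uniformly. Near the edges, $u$ and $U$ are bounded in $C^{1,1/2}$, so $\phi=o(1)$ in $C^1$ there. Outside the discs $D_{2L}(P_n)$, the zero set is therefore exactly one normal graph $|t_i|=o(1)$ over each edge. Together with (8), this proves the statements about the zero set.

**The energy.** The measure in (4) is $\varepsilon$ times the push-forward of the rescaled energy. On $\{r<r_0\}$, interior estimates give $[\phi]_{1,x}\le\varepsilon^{3/4}$. Hence
$$\varepsilon\int_{\{r<r_0\}}(|\nabla\phi|^2+\phi^2)\to0.$$
By Cauchy–Schwarz we may replace $u$ by $U$. The discs $D_{2L}(P_n)$ contribute $O(C_R\varepsilon L^2)$. Integration in Fermi coordinates, using (8) and $\frac12w'^2=F(w)$, gives (4) on $\{r<R\}$. ∎

## 7. Proof of Theorem 1

Embedded disjoint geodesics are already in general position. In the other case we perturb the initial data in the unit tangent bundle.

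By (2), a geodesic that moves almost radially in one of the cones beyond $r=R_1$ turns by at most $C\int_{R_1}^\infty\omega$. Fix $R_1$ large. Then all sufficiently small perturbations of $\gamma_k$ are escaping, and beyond $r=R_1$ each consists of two graphs of small slope. So a perturbed geodesic can have a triple point only in $\{r\le R_1\}$. A limit of such points would be a triple point of $\gamma_k$, because bounded curvature keeps the three times apart. Small perturbations therefore have no triple points of their own.

The initial data of geodesics through a given point form a null set: they are the image of $S^1\times\mathbb R$ under the $C^1$ geodesic flow, inside a three-dimensional space. So almost every perturbed family consists of distinct geodesics, with countably many crossings.

Suppose three passages of such a family meet at one point. They do not all belong to one geodesic, so some $\gamma_l$ accounts for exactly one of them. Then $\gamma_l$ passes through a crossing of the other geodesics. With the others fixed, this is a null condition on $\gamma_l$. By Fubini's theorem, almost every small perturbation is in general position.

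Choose families $\Gamma^j$ in general position whose initial data converge to the given ones. In the embedded disjoint case take $\Gamma^j=\Gamma$. The curves converge in $C^1_{\rm loc}$ and are uniformly proper, so their images and weighted length measures converge locally. Apply Proposition 6 to $\Gamma^j$ with radii $R_j\to\infty$. Choose $\varepsilon_j\downarrow0$ sufficiently fast, and use the $j$-th solution for $\varepsilon\in(\varepsilon_{j+1},\varepsilon_j]$. ∎

## 8. Proof of Theorem 2

**Lemma 10.** *Let $k,k_1\ge0$ satisfy $\int_0^\infty((1+s)k+k_1)\,ds<\infty$. Suppose that on $[0,\infty)$*
$$|X'|\le|\theta|,\qquad|\theta'|\le k(|X|+\delta)+k_1|\theta|.$$
*Then $\sup|\theta|\le C(|X(0)|+|\theta(0)|+\delta)$. If $\theta(\infty)=0$, the same bound holds for $\sup|X|$.*

*Proof.* Normalize $|X(0)|+|\theta(0)|+\delta\le1$. The first claim is Gronwall's inequality, since $|X(s)|\le1+s\sup_{[0,s]}|\theta|$.

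If $\theta(\infty)=0$, Gronwall's inequality from infinity gives $|\theta(s)|\le C\int_s^\infty k(|X|+1)$. So for $s\ge s_0$,
$$|X(s)|\le|X(s_0)|+C\int_{s_0}^\infty\min(s,u)\,k(u)\,(|X(u)|+1)\,du.$$
The number $N_j=\sup_{s\ge s_0}|X(s)|/\max(1,s/j)$ is finite by the first claim. Also $\min(s,u)\max(1,u/j)\le u\max(1,s/j)$. For $s_0$ large this gives $N_j\le C+N_j/2$. Let $j\to\infty$. ∎

**Proof of (a).** Enlarge $\omega$ so that $\omega\ge\omega_2$. Regularize $C(\omega_2+\omega^2)$ as in §3. This gives a nonincreasing $\omega_*$, with $\log\omega_*$ 1-Lipschitz, such that
$$|Db|\le\omega_*(|x|)\ \text{on }\mathcal C,\qquad\omega^2\le\omega_*\le C\omega,\qquad\int_0^\infty(1+r)\omega_*\,dr<\infty.$$
The weight $m=\varepsilon^2\omega_*(\varepsilon r)$ satisfies (6). Run the construction with this weight and a fixed large $R$. There are no crossings or gaps, so $\mu=m$ and $|u-U|\le Cm$.

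Let $\gamma_\varepsilon(s)=\varepsilon\tilde\gamma(s/\varepsilon)$. In the original variables,
$$|u_\varepsilon-w(d_\varepsilon/\varepsilon)|\le C\varepsilon^2\omega_*(|x|/2).$$
By (7), $\gamma_\varepsilon$ has curvature $b\cdot\nu+O(\varepsilon\omega_*(c|s|))$. Let $X=\gamma_\varepsilon-\gamma$, and let $\theta$ be the difference of the tangent angles. On each half-line Lemma 10 applies, with $k=C\omega_*(cs)$, $k_1=C\omega(cs)$ and $\delta=C\varepsilon$. This proves (a).

**Proof of (b).** For small $z\in\mathbb R^2$, let $\gamma^z$ be the geodesic that starts at $\gamma(0)+z_1\nu(0)$ with tangent rotated by $z_2$. Let $\Theta(z)\in\mathbb R^2$ be its limiting tangent angles at $\pm\infty$.

Apply Lemma 10 to $\gamma^z-\gamma$. The tails $|z|^{-1}\int_{|s|>s_0}|\theta'|$ are then uniformly small for large $s_0$. So $\Theta$ is differentiable at $0$, and $D\Theta(0)$ is given by the limiting angles of the linearized equation. If $D\Theta(0)z=0$, the second part of Lemma 10 shows that the corresponding Jacobi field is bounded. Nondegeneracy gives $z=0$. Thus $D\Theta(0)$ is invertible.

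Now start the trial curve from the rescaled initial data of $\gamma^z$, where
$$z=D\Theta(0)^{-1}y,\qquad y\in\mathcal Q:=[-K\varepsilon,K\varepsilon]^2.$$
Let $\Phi$ be its pair of limiting angles minus $\Theta(0)$. This is continuous in the parameters, because the curvature has uniformly integrable tails. Comparison with $\gamma^z$ gives
$$\Phi=y+o(|y|)+O(\varepsilon),$$
with the last constant independent of $K$ for small $\varepsilon$. For $K$ large, $\Phi$ has the required signs on the faces of $\mathcal Q$.

Section 6 therefore gives a solution with $\Phi=0$. Part (a) holds for it, and $\gamma_\varepsilon$ has the same limiting directions as $\gamma$. Lemma 10 gives $\sup|\gamma_\varepsilon-\gamma|\le C\varepsilon$.

Hence $\gamma_\varepsilon$ is a normal graph $t=h_\varepsilon(s)$ over $\gamma$, with $\|h_\varepsilon\|_{C^1}\le C\varepsilon$. In a fixed tubular neighbourhood, $|\nabla(t-h_\varepsilon)|=1+O(\varepsilon^2)$. So $d_\varepsilon=(t-h_\varepsilon)(1+O(\varepsilon^2))$ in a smaller one. Since $tw'(t)$ is bounded, (3) follows.

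**Proof of (c).** Take
$$a=2+\psi(x_1)\tanh^3x_2,\qquad\psi\in C_c^\infty(\mathbb R),\quad0\le\psi\le1,\quad\psi\not\equiv0.$$
The $x_1$-axis is a geodesic, and $a$ is constant far out in cones around its ends. We show that for no $\varepsilon>0$ is there a bounded solution with $u\to\pm1$ as $x_2\to\pm\infty$, uniformly in $x_1$. The argument uses Hamiltonian identities in the manner of Gui [Gu].

Suppose $u$ is such a solution. By the maximum principle and interior estimates, $u\mp1$ and its derivatives decay exponentially in $x_2$, uniformly in $x_1$. Let
$$\mathcal E=\tfrac{\varepsilon^2}2|\nabla u|^2+F(u),\qquad\Sigma_{ij}=a(\varepsilon^2\partial_iu\,\partial_ju-\mathcal E\delta_{ij}).$$
Equation (1) gives $\sum_i\partial_i\Sigma_{ij}=-\mathcal E\,\partial_ja$. So $Q(x_1)=\int\Sigma_{12}\,dx_2$ satisfies
$$Q'=-\int\mathcal E\,\partial_2a\,dx_2\le0,$$
with strict inequality where $\psi>0$.

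On each of the two unbounded intervals outside $\operatorname{supp}\psi$, $Q$ is constant. There it is also the derivative of the bounded function $\int x_2\Sigma_{11}\,dx_2$. Hence $Q=0$ on both intervals, which contradicts the strict decrease. ∎
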